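\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem*{main}{Main Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\bm}{\mathbf m}
\newcommand{\Eth}{E_{\rm th}}
\newcommand{\step}{\par\noindent$\bullet$ }

\begin{document}
\title{The Escape Rate Determines a Generic Molecule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We consider the time delay in the spatial $n$-centre problem at high energy $E$. For $n\ge3$ the volume of the orbits delayed by at least $t$ is shown to be asymptotic to a constant times $e^{-\beta_Et}$. Under a generic condition we expand the escape rate $\beta_E$ to all orders in real powers of $E$ and powers of $\ln E$. Among molecules with at least three nuclei and rationally independent distances, this expansion determines the number, positions and charges of the nuclei, and the integral of the electronic potential along every bond.
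\end{abstract}

\section{Introduction and Statement of Results}

Let $n\ge2$ \emph{nuclei} with \emph{charges} $Z_1,\dots,Z_n\in\R\setminus\{0\}$ rest at points $q_1,\dots,q_n\in\R^3$, no three of which are collinear. A classical particle moves with Hamilton function $\frac12|p|^2+V(q)$, where $V$ belongs to the following class from \cite{Kn}.

\begin{defi}
The potential $V$ is \emph{Coulombic} if
\[
V(q)=-\sum_{j=1}^n\frac{Z_j}{|q-q_j|}+W(q)\qquad\text{with }W\in C^\infty(\R^3),
\]
if $V$ tends to zero at infinity, and if there are $Z_\infty\in\R$, $\vartheta\in(0,1]$ and $K>0$ such that for large $|q|\le|q'|$
\[
\Big|\nabla V(q)-\frac{Z_\infty q}{|q|^3}\Big|\le\frac K{|q|^{2+\vartheta}},\qquad
|\nabla V(q)-\nabla V(q')|\le\frac{K|q-q'|}{|q|^{2+\vartheta}}.
\]
\end{defi}

\begin{rem}
\begin{enumerate}
\item Knauf \cite{Kn} proved that at high energies the bounded orbits form a hyperbolic set with symbolic dynamics. Building on this, Knauf and Krapf \cite{KK} showed that the escape rate exists and measures the diameter of the molecule. Their theorem, recalled below, is the result we improve. We know of no later sharpening of it. The general renewal theorems of Lalley \cite{La} and Kombrink \cite{Ko} give limits under a non-lattice hypothesis, which has to be verified for the model.
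\item We treat near-collisions by generating functions, as did Bolotin and MacKay \cite{BM}, Bolotin and Negrini \cite{BN} and Bolotin \cite{Bo}, who obtained leading terms. Here all orders are needed. The orbits are then found as in the anti-integrable limit of Aubry and Abramovici \cite{AA}. Testing mixing on closed orbits which accumulate on homoclinic ones is an idea used by Field, Melbourne and T\"or\"ok \cite{FMT}.
\item A singular limit dominated by the longest distance appears in Ikawa's work \cite{Ik} on small balls. Gutkin and Smilansky \cite{GS} used rational independence of lengths to recover a quantum graph from its spectrum. Our data consist of one number per energy.
\end{enumerate}
\end{rem}

\subsection{Time Delay and Escape Rate}

Collisions are regularized as in \cite[Sect.~5]{Kn}. This leaves time unchanged and gives a smooth complete flow. The energy $E$ always exceeds a threshold $\Eth$, which depends on $V$ and will be raised a few times. We write $b_E$ for the union of the bounded orbits of energy $E$. By the virial inequality there is a ball around the nuclei, the \emph{interaction zone}, such that an orbit leaving its interior does so transversally and escapes to infinity. The part of the energy surface above this ball is compact.

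If the orbit of a state $x$ escapes as $t\to\pm\infty$, it is asymptotic to a unique solution of the Kepler problem with charge $Z_\infty$, which depends continuously on $x$ \cite[Sect.~6]{Kn}. Let $\pm\tau^\pm(x)$ be the time at which that solution passes its pericentre. The functions $\tau^\pm$ are continuous, and the \emph{time delay} of a scattering orbit is
\[
\tau:=\tau^++\tau^-.
\]
In \cite{KK} it is defined as the limit, for large balls centred at the origin, of the sojourn time minus the mean of the two Keplerian sojourn times. The definitions agree because the pericentre bisects a Keplerian sojourn time.

The scattering orbits of energy $E$ form a symplectic four-manifold. Let $\kappa_E(t)$ be the volume of the set $\{\tau\ge t\}$. Put $d_{jk}:=|q_j-q_k|$ and $D:=\max d_{jk}$. The theorem of \cite{KK} states that there is an \emph{escape rate} $\beta_E$ for which $e^{\beta_Et}\kappa_E(t)$ stays between two positive constants for large $t$. It also states that $\beta_E\sim2\sqrt{2E}\ln E/D$, and that a finite matrix gives $\beta_E$ with relative error $\cO(1/E)$.

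\subsection{A Weighted Transfer Matrix}

We use the parameters
\[
\ve:=\frac1{2E},\qquad\lambda:=\ln(2E),\qquad\delta_{jk}:=2\Big(1-\frac{d_{jk}}D\Big).
\]
Every segment $[q_j,q_k]$ is called a \emph{bond}, and the bonds of length $D$ are called \emph{diameters}. For $i\ne j\ne k$ let $\alpha_{ijk}\in[0,\pi)$ be the angle at $q_j$ between the bonds to $q_i$ and $q_k$, and put $c_{ijk}:=\cos(\alpha_{ijk}/2)$. Integrating with respect to arc length, define
\begin{align}
I_{jk}&:=\int_{[q_j,q_k]}\Big(V(q)+\frac{Z_j}{|q-q_j|}+\frac{Z_k}{|q-q_k|}\Big),\nonumber\\
l_{jk}&:=d_{jk}+\ve I_{jk}+\ve\sum_{i\in\{j,k\}}Z_i\Big(1-\ln\frac{2d_{jk}}{\ve|Z_i|}\Big),\label{l}\\
u_{jk}(s)&:=\frac{\ve^2|Z_jZ_k|}{4d_{jk}^2}\,e^{s\,l_{jk}},\qquad
g_{ijk}(s):=c_{ijk}^{-4-2s\ve Z_j}.\label{u}
\end{align}
The matrix $\cM(s)$ is indexed by the oriented bonds, and its non-zero entries are
\[
\cM(s)_{(i,j),(j,k)}:=g_{ijk}(s)\,u_{jk}(s).
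\]
For large $E$ the logarithm of each such entry grows with $s$ at a rate bounded away from zero. So there is a unique $\tilde s_E$ at which the Perron--Frobenius eigenvalue equals one.

The matrix $\cM_\infty$ is indexed by the oriented diameters, with non-zero entries
\[
(\cM_\infty)_{(i,j),(j,k)}:=\frac{|Z_jZ_k|}{4D^2c_{ijk}^4}.
\]
Let $\Lambda>0$ be its spectral radius. The matrix has one irreducible block for each connected component of the graph of diameters. In particular $\Lambda$ is a simple eigenvalue if there is only one diameter.

\begin{main}
Let $V$ be Coulombic.
\begin{enumerate}
\item[(i)] For $n\ge3$ and every $E>\Eth$ the limit $\lim_{t\to\infty}e^{\beta_Et}\kappa_E(t)$ exists and lies in $(0,\infty)$.
\item[(ii)] For $n\ge2$ and $E\to\infty$,
\[
\beta_E=\sqrt{2E}\,\tilde s_E\Big(1+\cO\Big(\frac1{E\ln E}\Big)\Big)
=\frac{\sqrt{2E}}D\big(2\lambda-\ln\Lambda+o(1)\big).
\]
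If $\Lambda$ is a simple eigenvalue, there are polynomials $P_\gamma$ of degree at most $2\gamma$ such that for every integer $N\ge1$
\begin{equation}\label{exp}
\beta_E=\frac{\sqrt{2E}}D\Big(2\lambda+\sum_{\gamma<N}\ve^\gamma P_\gamma(\lambda)+\cO(\ve^N\lambda^{2N})\Big).
\end{equation}
Here $\gamma$ runs over the combinations of $1$ and the $\delta_{jk}$ with non-negative integer coefficients.
\item[(iii)] Let $V$ and $V'$ be Coulombic, with $n,n'\ge3$ nuclei. Assume for each of them that the bond lengths are linearly independent over $\mathbb Q$. Suppose that along some sequence of energies tending to infinity $\beta_E-\beta'_E=\cO(E^{-N})$ for all $N$. Then $n=n'$, and after renumbering an isometry of $\R^3$ maps each $q_j$ to $q_j'$. Moreover, for all $j\ne k$,
\[
Z_j=Z_j',\qquad\int_{[q_j,q_k]}W=\int_{[q'_j,q'_k]}W'.
\]
\end{enumerate}
\end{main}

\begin{rem}\label{rem}
\begin{enumerate}
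\item As noted in \cite{KK}, the relative error $\cO(1/E)$ cannot be improved by an estimate that ignores $W$. The integrals $I_{jk}$ supply the missing information. The proof of (ii) also gives finite matrices of arbitrarily high accuracy when $\Lambda$ is not simple. In (i) we claim no rate of convergence.
\item If $[q_1,q_2]$ is the only diameter, Lemma~\ref{lem:exc} gives
\[
\frac{\beta_E}{\sqrt{2E}}=\frac1{l_{12}}\ln\frac{16D^2E^2}{|Z_1Z_2|}+\cO(\ve+\ve^{\gamma_1}),
\qquad\gamma_1:=2\min_{i\le2<k}\delta_{ik}.
\]
\item The independence assumed in (iii) holds for almost every configuration. Indeed the $d_{jk}$ are real-analytic on the connected space of configurations. They are linearly independent functions, since $d_{jk}$ alone is singular along $q_j=q_k$.
\item Two constants of the matrix printed in the arXiv version of \cite{KK} differ from those derived below. There the unstable Jacobian has an additional factor $d_{ij}^{-2}$, and the logarithmic term of the return time is half of ours. Neither constant enters the results we quote.
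\end{enumerate}
\end{rem}

\section{Proof of the Main Theorem}

We multiply time by $\sqrt{2E}$. The motion then obeys
\begin{equation}\label{eom}
\ddot q=-\ve\nabla V(q),\qquad|\dot q|^2=1-2\ve V(q),
\end{equation}
and the escape rate becomes $s_E:=\beta_E/\sqrt{2E}$. The letter $K$ denotes positive constants which may change from line to line.

\subsection{Proof of Part (i)}

\subsubsection{Symbolic Dynamics and Generating Functions}

An \emph{itinerary} is a sequence $(i_\nu)_{\nu\in\mathbb Z}$ in $\{1,\dots,n\}$ with $i_\nu\ne i_{\nu+1}$. The itineraries form a shift space $(X,\sigma)$, which is mixing for $n\ge3$. Let $m_{ij}$ be the midpoint of the bond $[q_i,q_j]$. We quote two facts.
\begin{enumerate}
\item[(A)] For each oriented bond $(i,j)$ there is a Poincar\'e surface, consisting of states which are $\cO(\ve)$-close to the state at $m_{ij}$ with unit velocity towards $q_j$. The bounded states on these surfaces correspond bijectively to the itineraries. The return time from $(i,j)$ to $(j,k)$ is $\frac12(d_{ij}+d_{jk})+o(1)$. See \cite[Thm.~12.8]{Kn} and \cite[Sect.~2]{KK}.
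\item[(B)] The number $s_E$ is the unique zero of $s\mapsto P(s\ell-F)$ \cite[Sect.~2.1]{KK}. Here $P$ is topological pressure on $X$, $\ell$ is the return time, and $F$ is the logarithm of the unstable Jacobian.
\end{enumerate}
Pressure depends only on sums over periodic orbits, so the choice of surfaces and of a metric in (B) is immaterial.

We call a function \emph{log-smooth} if it is a smooth function of $\ve$, $\ve\lambda$ and its remaining arguments, up to and including $\ve=\ve\lambda=0$. This class is preserved by $\ve\partial_\ve$, by composition and by the implicit function theorem. Put $U_j(q):=V(q)+Z_j/|q-q_j|$.

\begin{prop}\label{prop:pass}
Let $i\ne j\ne k$, and take $q_j$ as the origin. For $q$ near $m_{ij}$, $q'$ near $m_{jk}$ and small $\ve$ there is a regularized solution of (\ref{eom}) from $q$ to $q'$, called a \emph{passage}. As $\ve\to0$ it converges to the broken line from $q$ through $0$ to $q'$, and away from $0$ so does its velocity. Its action $\int|\dot q|^2dt$ equals
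\[
S=|q|+|q'|+2Z_j\ve\lambda+\ve\psi,
\]
where $\psi$ is log-smooth, $\psi=\psi_0+2Z_jU_j(0)\,\ve\lambda+\cO(\ve)$, and
\begin{equation}\label{psi0}
\psi_0=Z_j\Big(2+\ln\frac{2(|q||q'|+q\cdot q')}{Z_j^2}\Big)-\int_{[0,q]}U_j-\int_{[0,q']}U_j.
\end{equation}
The initial and final velocities are $-\partial_qS$ and $\partial_{q'}S$, and the duration is $(1-2\ve\partial_\ve)S$.
\end{prop}

The proof is given in the Appendix.

Identify the plane which bisects a bond orthogonally with $\R^2$, with the midpoint as origin. Let $B\subset\R^2$ be a small closed disc around $0$. Let $\cI$ be the set of states which cross one of these discs in a direction close to that of the bond. No three nuclei being collinear, we can choose $B$ and $\cI$ so that a passage between two discs meets $\cI$ exactly at its end points. Restricted to the discs, $S$ becomes
\[
h_{ijk}(z,z')=\sqrt{d_{ij}^2/4+|z|^2}+\sqrt{d_{jk}^2/4+|z'|^2}+2Z_j\ve\lambda+\ve\psi_{ijk}(z,z').
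\]

For an itinerary put $h_\nu:=h_{i_{\nu-1}i_\nu i_{\nu+1}}$. The passages through points $z_\nu\in B$ join to an orbit exactly if their tangential velocities match, that is, if $(z_\nu)$ is critical for the formal sum $\sum h_\nu(z_{\nu-1},z_\nu)$. The linearized equation is
\begin{equation}\label{jac}
B_\nu^T\zeta_{\nu-1}+H_\nu\zeta_\nu+B_{\nu+1}\zeta_{\nu+1}=0,
\end{equation}
with $B_\nu:=\partial_1\partial_2h_\nu$ and $H_\nu:=\partial_2^2h_\nu+\partial_1^2h_{\nu+1}$. It is solved by $\zeta_{\nu-1}=C_\nu\zeta_\nu$ if
\begin{equation}\label{ric}
C_{\nu+1}=-(H_\nu+B_\nu^TC_\nu)^{-1}B_{\nu+1}.
\end{equation}
We call the sequence $(h_\nu)$ a \emph{chain}. We also admit convex combinations of the $h_{ijk}$ as its members. Finally we admit finite chains $h_1,\dots,h_m$ with prescribed $z_0,z_m\in B$ and $C_1:=0$.

\begin{lem}\label{lem:loc}
For small $\ve$ every chain has a unique critical point $z$ with components in $B$, and (\ref{ric}) has a unique solution with all $\|C_\nu\|\le1$. The free components $z_\nu$ and the $C_\nu$ are $\cO(\ve)$.

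For each $r\ge1$ they have approximations of the form $\ve$ times a log-smooth function, which depend only on the data at distance at most $r$ from $\nu$. The error and its image under $\ve\partial_\ve$ are $\cO((K\ve)^r)$, uniformly in the chain, in $\nu$ and in $r$.
\end{lem}

\begin{proof}
The square roots containing $z_\nu$ add up to a strictly convex function $\phi_\nu$ with non-degenerate minimum at $0$. So criticality means
\[
z_\nu=(\nabla\phi_\nu)^{-1}\big(-\ve\partial_2\psi_\nu-\ve\partial_1\psi_{\nu+1}\big).
\]
Together with (\ref{ric}) this is a fixed point equation $(z,C)=\mathcal T(z,C)$. In the supremum norm $\mathcal T$, $\ve\partial_\ve\mathcal T$ and their first two derivatives in $(z,C)$ are $\cO(\ve)$. Hence $\mathcal T$ is a contraction. Its $r$-th iterate at $0$ has the stated form and range of dependence. Let $e_r$ be the error of this iterate, and let a dot denote $\ve\partial_\ve$. Then $|e_{r+1}|\le K\ve|e_r|$ and $|\dot e_{r+1}|\le K\ve(|\dot e_r|+|e_r|)$.
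\end{proof}

The orbit so obtained from an itinerary is bounded and follows the corresponding polygon. It can meet the surfaces in (A) only once per leg, and the return time in (A) forbids it to skip a leg. So it is the orbit which (A) assigns to that itinerary. Thus our construction gives all of $b_E$.

For unit vectors $\hat q,\hat q'$ at angle $\alpha<\pi$, the mixed second derivative of $\ln(1+\hat q\cdot\hat q')$ is $R/(1+\cos\alpha)$. Here
\[
Rv:=v-\frac{(\hat q\cdot v)(\hat q+\hat q')}{1+\cos\alpha}
\]
maps $\hat q'^{\perp}$ isometrically onto $\hat q^\perp$, and $R$ is the identity if $\alpha=0$. The term $\ve\lambda$ in $\psi$ has a constant coefficient and disappears on differentiation. So for $h_\nu=h_{ijk}$ and $z=\cO(\ve)$ we get $H_{\nu-1}=4/d_{ij}+\cO(\ve)$ and
\begin{equation}\label{C}
B_\nu=\frac{2\ve Z_j}{d_{ij}d_{jk}c_{ijk}^2}\big(R+\cO(\ve)\big),\qquad
C_\nu=-\frac{\ve Z_j}{2d_{jk}c_{ijk}^2}\big(R+\cO(\ve)\big).
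\end{equation}
The solutions $\zeta_{\nu-1}=C_\nu\zeta_\nu$ decay in the past and hence form the unstable space. In (B) we may therefore take
\begin{equation}\label{lF}
\ell:=\big((1-2\ve\partial_\ve)h_0\big)(z_{-1},z_0),\qquad F:=-\ln|\det C_0|.
\end{equation}
By Lemma~\ref{lem:loc} these functions are H\"older continuous on $X$.

\subsubsection{Periods of Closed Orbits}

\begin{lem}\label{lem:lat}
For $n\ge3$ and every $E>\Eth$, the periods of the closed orbits are not contained in a discrete subgroup of $\R$.
\end{lem}

\begin{proof}\mbox{}
\step Start from the itinerary with $i_\nu=2$ for even and $i_\nu=1$ for odd $\nu$, and let $m\ge3$. Changing $i_0$ to $3$ adds to the action a function $f$ of $z_{-2},\dots,z_1$. Changing $i_{2m}$ to $3$ adds a function $f'$ of $z_{2m-2},\dots,z_{2m+1}$. For $a,a'\in[0,1]$ consider the chain with $af+a'f'$ added. Let $\mathcal A(a,a')$ be its critical action minus that of the original chain. The difference is taken termwise and converges by Lemma~\ref{lem:loc}. Put
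\[
\Sigma_m:=\mathcal A(1,1)-\mathcal A(1,0)-\mathcal A(0,1)+\mathcal A(0,0),\qquad
\Delta_m:=(1-2\ve\partial_\ve)\Sigma_m.
\]
Repeating the block $-2M\le\nu<2M$ of each of the four itineraries gives four closed orbits. By criticality, $1-2\ve\partial_\ve$ maps the action of a closed orbit to its period. By Lemma~\ref{lem:loc}, $\Delta_m$ is the limit for $M\to\infty$ of the alternating sum of these periods. So a discrete subgroup containing all periods contains all $\Delta_m$.

\step We have $\partial_a\partial_{a'}\mathcal A=-\langle\nabla f,\eta\rangle$, where $\eta$ is the bounded solution of (\ref{jac}) with right hand side $\nabla f'$. The defects $e_\nu:=\eta_{\nu-1}-C_\nu\eta_\nu$ satisfy $|e_{\nu+1}|\le K\ve|e_\nu|$ for $\nu\le2m-3$. Being bounded, they vanish for $\nu\le2m-2$. Therefore
\begin{equation}\label{Sig}
\Sigma_m=-\int_0^1\!\!\int_0^1\langle Y,\,C_2C_3\cdots C_{2m-2}\,\eta_{2m-2}\rangle\,da\,da',
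\end{equation}
with $Y:=\sum_{\nu=-2}^1(C_{\nu+1}\cdots C_1)^T\partial_{z_\nu}f$.

Both $\nabla f$ and $\nabla f'$ are $\cO(\ve)$. By (\ref{psi0}), $\partial_{z_1}f$ and $\partial_{z_{2m-2}}f'$ both equal $\ve v+\cO(\ve^2)$, with the same vector $v$ of length $2|Z_1|\tan(\alpha_{312}/2)/d_{12}\ne0$. Hence $Y=\ve v+\cO(\ve^2)$ and $\eta_{2m-2}=\frac14d_{12}\,\ve v+\cO(\ve^2)$. The $2m-3$ matrices in (\ref{Sig}) are given by (\ref{C}) with $R$ the identity. So for fixed $m$ we have $\Sigma_m\sim k_m\ve^{2m-1}$ as $\ve\to0$, with $k_m\ne0$. By Lemma~\ref{lem:loc} this relation may be differentiated, so
\begin{equation}\label{Del}
\Delta_m\sim(3-4m)\,k_m\,\ve^{2m-1}\qquad(\ve\to0).
\end{equation}
Formula (\ref{Sig}) also gives $\Delta_m=\cO(K^m\ve^{2m-1})$ uniformly in $m$. So $\Delta_m\to0$ as $m\to\infty$ for each small $\ve$.

\step Let $A$ be the product $C_{m+1}C_{m+2}$ for the unchanged alternating itinerary. Its characteristic polynomial $p$ does not depend on $m$. By (\ref{C}) the roots of $p$ have modulus at least $\ve^2/K$.

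Passing from $m$ to $m+j$, with $j\le2$, inserts $2j$ factors behind $C_m$ in (\ref{Sig}). By Lemma~\ref{lem:loc}, each of them is within $\cO(K^m\ve^{m-c})$ of the corresponding factor of $A^j$, where $c$ is an absolute constant. Each old factor changes by at most the same amount, because it lies at distance at least $m-c$ from the end of the word which has been moved relative to it. For $\eta_{2m-2}$ we use here the Neumann series for (\ref{jac}). All factors are $\cO(\ve)$. So there is an $m_0$ such that for $m\ge m_0$ and $j=0,1,2$
\[
\Sigma_{m+j}=-\int_0^1\!\!\int_0^1\langle Y_-,A^jY_+\rangle\,da\,da'+\cO(K^m\ve^{5m/2}),
\]
with vectors $Y_\pm$ independent of $j$. The estimate persists under $\ve\partial_\ve$.

Let $\mathsf T$ denote the shift $m\mapsto m+1$. By the Cayley--Hamilton theorem, $\mathcal R:=p(\mathsf T)\Sigma$ and $\ve\partial_\ve\mathcal R$ are $\cO(K^m\ve^{5m/2})$. Differentiating and applying $p(\mathsf T)$ once more, we obtain
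\[
p(\mathsf T)^2\Delta=p(\mathsf T)(1-2\ve\partial_\ve)\mathcal R+2(\ve\partial_\ve p)(\mathsf T)\mathcal R=\cO(K^m\ve^{5m/2}).
\]

\step Suppose that for some $\ve$ the periods lie in a discrete subgroup. Then $\Delta_m=0$ for all large $m$. On sequences which vanish eventually, $\mathsf T-\mu$ has the inverse $-\sum_{j\ge0}\mu^{-j-1}\mathsf T^j$. Applying this to the four roots of $p^2$ gives
\[
|\Delta_m|\le K^m\ve^{5m/2-8}\qquad(m\ge m_0),
\]
with $K$ independent of the small number $\ve$. For the fixed value $m=\max(m_0,15)$ this contradicts (\ref{Del}), once $\ve$ is below a threshold.
\end{proof}

\subsubsection{The Volume of Long Orbits}

Now fix $n\ge3$ and $E>\Eth$, so that constants may depend on $E$. A word $w=(i_0,\dots,i_{m+1})$ with distinct neighbouring letters and points $z_0,z_m\in B$ define a finite chain. This gives an orbit segment which crosses $\cI$ in states $x_0,\dots,x_m$. Let $\ell_w$ be its duration.

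For fixed $w$ the map $(z_0,z_m)\mapsto x_0$ is injective. The tangential momentum at $x_0$ is $-\partial_1h_1(z_0,z_1)$, and $\partial z_1/\partial z_m=C_2\cdots C_m$. So the symplectic volume of these segments is, up to a constant factor, $J_w\,dz_0\,dz_m$ with
\[
J_w:=|\det(B_1C_2\cdots C_m)|.
\]

Let $t_-(x)$ and $t_+(x)$ be the times needed to leave the interaction zone backwards and forwards. They are continuous with values in $[0,\infty]$. By compactness the sets $\{t_-\ge t_0,\ t_+\ge t_0\}$ shrink to $b_E$ as $t_0\to\infty$. Since $\partial_1\partial_2h_{ijk}$ is invertible, the initial points of passages cover a neighbourhood of $b_E\cap\cI$ in $\cI$. Thus, for large $t_0$, each piece of an orbit between crossings of $\cI$ with $t_\pm\ge t_0-4D$ is a segment of the above kind.

Fix such a $t_0$. Choose a continuous non-decreasing function $\chi$ on $[0,\infty]$ which equals $0$ on $[0,t_0]$ and $1$ on $[t_0+1,\infty]$. Give a segment the weight
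\[
\chi_w:=\big[\chi(t_-(x_1))-\chi(t_-(x_0))\big]\,\big[\chi(t_+(x_{m-1}))-\chi(t_+(x_m))\big]\ge0.
\]
If a scattering orbit stays long enough in the interaction zone, the weights of its segments add up to one, because both factors telescope. All orbits with large delay are of this kind. Indeed, orbits which miss the zone have bounded delay \cite[Prop.~1.5]{KK}, and $\tau^\pm$ are bounded on the compact sets of exit and entry points. Hence, for large $t$,
\begin{equation}\label{kap}
\kappa_E\Big(\frac t{\sqrt{2E}}\Big)=\mathrm{const}\sum_w\int_{B\times B}\chi_wJ_w\,
\mathbf 1\big\{\tau^-(x_0)+\ell_w+\tau^+(x_m)\ge t\big\}\,dz_0\,dz_m.
\end{equation}
Only the values of $\tau^\pm$ on the compact sets $\{t_\pm\le t_0+1\}$ matter here. We replace $\tau^\pm$ by continuous extensions from these sets to all states above the interaction zone.

Call a family of functions $G_w(z_0,z_m)$ \emph{determined by the ends} if it is bounded and $\sup|G_w-G_{w'}|\to0$ as $r\to\infty$. The supremum runs over all end points and all pairs of words of length at least $2r$ which share their first $r$ and their last $r$ letters. By Lemma~\ref{lem:loc} and uniform continuity, $\chi_w$, $\tau^-(x_0)$ and $\tau^+(x_m)$ have this property.

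Extend $w$ to an itinerary $\hat w$ by alternating its first two letters in the past and its last two in the future. By Sinai's lemma \cite[Prop.~1.2]{PP}, $\ell$ and $F$ are cohomologous to H\"older functions $\ell^+$ and $F^+$ of the letters $i_0,i_1,\dots$. Put
\[
\hat\ell_w:=\sum_{\nu=0}^{m+1}\ell^+(\sigma^\nu\hat w),\qquad
\hat F_w:=\sum_{\nu=0}^{m+1}F^+(\sigma^\nu\hat w).
\]
Then $\ell_w-\hat\ell_w$ and $\ln J_w+\hat F_w$ are determined by the ends. To see this, note that the coboundaries contribute only end terms. What remains is a sum of differences between the finite and the infinite chain. By Lemma~\ref{lem:loc} its $\nu$-th term is exponentially small in $\min(\nu,m-\nu)$. The terms with $\min(\nu,m-\nu)\le r/2$ agree for $w$ and $w'$ up to errors exponentially small in $r$. So the right hand side of (\ref{kap}) has the form
\begin{equation}\label{kap2}
\sum_w\int_{B\times B}G_w\,e^{-\hat F_w}\,\mathbf 1\{\hat\ell_w+G'_w\ge t\}\,dz_0\,dz_m,
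\end{equation}
where $G_w\ge0$ and $G_w'$ are determined by the ends.

For words $\mathsf a,\mathsf b$ of length $r$ let $\mu_{\mathsf{ab}}$ be the sum of the point masses $e^{-\hat F_w}$ at $\hat\ell_w$, over all $w$ of length at least $2r$ which begin with $\mathsf a$ and end with $\mathsf b$.

\begin{lem}\label{lem:ren}
The limit $k_{\mathsf{ab}}:=\lim_{t\to\infty}e^{s_Et}\mu_{\mathsf{ab}}([t,\infty))$ exists.
\end{lem}

\begin{proof}
Let $\mathcal L_\zeta$ be the Ruelle operator with weight $e^{\zeta\ell^+-F^+}$, acting on H\"older functions on the one-sided shift. Up to an entire factor, $\int e^{\zeta t}d\mu_{\mathsf{ab}}(t)$ equals
\[
\sum_{p\ge r}(\mathcal L_\zeta^p\mathbf 1_{[\mathsf a]})(\hat{\mathsf b}).
\]
We use the real and complex Ruelle--Perron--Frobenius theorems \cite[Thms.~2.2 and 4.5]{PP}. The spectral radius of $\mathcal L_\zeta$ is at most $\exp P(\operatorname{Re}\zeta\,\ell-F)$. For real $\zeta$ this number is a simple isolated eigenvalue. For $\zeta=s_E+i\omega$, the number $1$ is in the spectrum only if $\omega\ell^+$ is cohomologous to a function with values in $2\pi\mathbb Z$. By Lemma~\ref{lem:lat} this forces $\omega=0$.

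So the series converges for $\operatorname{Re}\zeta<s_E$. It extends analytically across the line $\operatorname{Re}\zeta=s_E$, except for a pole at $s_E$. The pole is simple, since the pressure has positive derivative. The Wiener--Ikehara theorem \cite[Ch.~6]{PP} now shows that $e^{-t}\int_{-\infty}^te^{(s_E+1)t'}d\mu_{\mathsf{ab}}(t')$ converges. Integration by parts gives the claim.
\end{proof}

Up to finitely many atoms, $\sum_{\mathsf a,\mathsf b}\mu_{\mathsf{ab}}$ does not depend on $r$. So neither does $\sum k_{\mathsf{ab}}$. Within each class $(\mathsf a,\mathsf b)$ the functions $G_w,G'_w$ differ from those of one representative by at most $\omega_r$, where $\omega_r\to0$. This bounds (\ref{kap2}) above and below by finite sums of integrals of the form
\[
\int_{B\times B}(G\pm\omega_r)\;\mu_{\mathsf{ab}}\big([t-G'\mp\omega_r,\infty)\big)\,dz_0\,dz_m.
\]
After multiplication by $e^{s_Et}$ both bounds converge, by Lemma~\ref{lem:ren}. Their limits differ by $\cO(\omega_r\sum k_{\mathsf{ab}})$. Letting $r\to\infty$ shows that the limit in (i) exists. It is positive by the lower bound of \cite{KK}.\hfill$\Box$

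\subsection{Proof of Part (ii)}

\subsubsection{Approximation by Finite Matrices}

\begin{lem}\label{lem:app}
Write $(i,j,k)=(i_{-1},i_0,i_1)$. For each $N$ we have, uniformly on $X$ and up to coboundaries,
\begin{align*}
\ell&=l_{jk}-2\ve Z_j\ln c_{ijk}+\ve p_N+\cO(\ve^N),\\
-F&=\ln\frac{\ve^2|Z_jZ_k|}{4d_{jk}^2c_{ijk}^4}+p'_N+\cO(\ve^N).
\end{align*}
Here $p_N$ and $p_N'$ are polynomials in $\ve$ and $\ve\lambda$, whose coefficients depend on finitely many letters. Neither has a constant term, and $p'_N$ does not contain the monomial $\ve\lambda$.
\end{lem}

\begin{proof}
By (\ref{lF}) and (\ref{ric}), $\ell$ and $F-2\lambda$ are log-smooth functions of finitely many $z_\nu$ and $C_\nu$. Insert the approximations of Lemma~\ref{lem:loc} and use Taylor's theorem. It remains to identify the first terms.

For $F$ they are given by (\ref{C}), because $\ln|Z_j|-\ln|Z_k|$ is a coboundary. The error in (\ref{C}) is $\cO(\ve)$, which excludes the monomial $\ve\lambda$.

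Since $z=\cO(\ve)$, the square roots in $\ell$ differ from $d_{ij}/2$ and $d_{jk}/2$ by $\cO(\ve^2)$. The remaining first terms are $-2Z_j\ve\lambda+\ve(4Z_j-\psi_0)$. By (\ref{psi0}) the sum is $l_{j\to i}+l_{j\to k}-2\ve Z_j\ln c_{ijk}$, where
\[
l_{j\to k}:=\frac{d_{jk}}2+\ve Z_j\Big(1-\ln\frac{d_{jk}}{\ve|Z_j|}\Big)+\ve\int_{[q_j,m_{jk}]}U_j.
\]
The integral of $1/|q-q_k|$ over $[q_j,m_{jk}]$ is $\ln2$. Hence $l_{j\to k}+l_{k\to j}=l_{jk}$. Finally $l_{j\to i}-l_{k\to j}$ is a coboundary.
\end{proof}

Put $s=(2\lambda+\xi)/D$, and introduce the variables
\[
\ve_0:=\ve,\qquad\ve_1:=\ve\lambda,\qquad\ve_2:=\ve\lambda^2,\qquad y_{jk}:=\ve^{\delta_{jk}}.
\]
For diameters $y_{jk}=1$. We write $y$ for the collection of the other $y_{jk}$, which tend to zero. By (\ref{l}) and (\ref{u}),
\begin{equation}\label{ent}
g_{ijk}u_{jk}=y_{jk}\,\frac{|Z_jZ_k|}{4d_{jk}^2c_{ijk}^4}\,\exp\Big(\frac{\xi d_{jk}}D+L_{ijk}\Big),
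\end{equation}
where $L_{ijk}$ is linear in $(\ve_0,\ve_1,\ve_2)$ with coefficients affine in $\xi$. For fixed $\xi$ the spectral radius of $\cM$ therefore tends to $e^\xi\Lambda$. By monotonicity
\[
\tilde\xi:=D\tilde s_E-2\lambda\longrightarrow\xi_0:=-\ln\Lambda.
\]

The pressure of a function of finitely many letters is the logarithm of the spectral radius of the associated matrix. Pressure is $1$-Lipschitz in the supremum norm, and $P(s\ell-F)$ increases with slope at least $\min\ell\ge1/K$. For $s=\cO(\lambda)$, Lemma~\ref{lem:app} shows that $s\ell-F$ equals $\ln(g_{ijk}u_{jk})+\cO(\ve)$ up to a coboundary. Hence $s_E=\tilde s_E+\cO(\ve)$. This proves the first assertion of (ii).

More precisely, $s\ell-F$ is cohomologous to
\[
\ln(g_{ijk}u_{jk})+R_N+\cO(\lambda\ve^N),\qquad R_N:=s\ve p_N+p'_N.
\]
As $s\ve=(2\ve_1+\xi\ve_0)/D$, the term $R_N$ is a polynomial in $\xi,\ve_0,\ve_1$. It lies in the ideal $\mathfrak J$ generated by $\ve_0$ and $\ve_1^2$. Let $\cM_N$ be the matrix, indexed by words of a suitable length, which belongs to $\ln(g_{ijk}u_{jk})+R_N$. Let $\xi_N$ be the value of $\xi$ at which its spectral radius is one. The same argument gives
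\begin{equation}\label{xiN}
Ds_E-2\lambda=\xi_N+\cO(\lambda\ve^N).
\end{equation}

\subsubsection{The Complete Expansion}

Assume that $\Lambda$ is simple. We regard $\xi,y,\ve_0,\ve_1,\ve_2$ as independent variables. By (\ref{ent}) the entries of $\cM_N$ are analytic in them. At the base point $(\xi_0,0,0,0,0)$ the irreducible classes of $\cM_N$ which carry cycles correspond to the blocks of $\cM_\infty$. Exactly one of them has spectral radius $1$, and the others have smaller spectral radius.

Choose a state $\star$ in that class, and let $\cM'$ arise from $\cM_N$ by deleting its row and column. Deleting a state from an irreducible class strictly lowers the spectral radius. So $\cM'$ has spectral radius less than $1$ near the base point. There the sum $\Phi$ of the weights of all first-return loops at $\star$ converges and is analytic, and
\[
\det(1-\cM_N)=\det(1-\cM')\,(1-\Phi).
\]
Hence $\xi_N$ solves $\Phi=1$. At the base point $\Phi=1$ and $\partial_\xi\Phi\ge1$, because a loop of length $p$ has weight proportional to $e^{p\xi}$. By the implicit function theorem $\xi_N$ is a convergent power series in $y,\ve_0,\ve_1,\ve_2$.

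Each monomial of this series is a product $\ve^\gamma\lambda^j$ with $j\le2\gamma$, and only finitely many have $\gamma\le N$. With (\ref{xiN}) this gives (\ref{exp}). The $P_\gamma$ do not depend on $N$, since an expansion in the functions $\ve^\gamma\lambda^j$ is unique.\hfill$\Box$

\subsection{Proof of Part (iii)}

\subsubsection{Excursions from the Diameter}

Let $[q_1,q_2]$ be the only diameter. To a closed walk along bonds which uses the diameter we assign the vector $\bm$ counting how often it uses each of the other bonds. These vectors form an additive monoid $\cS$. We write $[jk]$ for the unit vector of a bond, and $\langle\bm,\delta\rangle:=\sum_e\bm_e\delta_e$. A non-zero $\bm\in\cS$ is \emph{indecomposable} if it is not the sum of two non-zero elements of $\cS$. The indecomposable elements generate $\cS$.

Let $w_\bm(s)$ be the total weight, for the matrix $\cM(s)$, of the first-return loops at $(1,2)$ with vector $\bm$. Let
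\[
s_*:=\frac{2\lambda+\xi_0}{l_{12}},\qquad\xi_0=\ln\frac{4D^2}{|Z_1Z_2|},
\]
be the solution of $u_{12}(s)=1$.

\begin{lem}\label{lem:exc}
The power series $\xi_N$ and $\tilde\xi$ contain only monomials $y^\bm$ with $\bm\in\cS$, and they agree modulo $\mathfrak J$. Write $\tilde\xi=\sum y^\bm\tilde\xi_\bm$. Then $\tilde\xi_{\mathbf 0}=Ds_*-2\lambda$, and for indecomposable $\bm$
\[
y^\bm\tilde\xi_\bm=-\frac D{2l_{12}}\,w_\bm(s_*).
\]
In the latter case $\tilde\xi_\bm$ has a non-zero constant term.
\end{lem}

\begin{proof}\mbox{}
\step Every loop at $\star$ uses the diameter, so $\Phi$ contains only monomials $y^\bm$ with $\bm\in\cS$. Solving $\Phi=1$ degree by degree produces only products of such monomials.

\step Write $R_N=\ve_0R'+\ve_1^2R''$, and replace the two prefactors by new independent variables. The solution is analytic in these as well. When they vanish, $\cM_N$ is the matrix $\cM$ recoded on longer words and has the same spectral radius. So the solution is then $\tilde\xi$, which proves the congruence.

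\step For $\cM$ and $\star=(1,2)$ the equation $\Phi=1$ reads $u_{12}^2+\sum_{\bm\ne\mathbf 0}w_\bm=1$. The terms free of $y$ give $\tilde\xi_{\mathbf 0}$. An indecomposable $\bm$ does not arise from products, and $\partial_\xi u_{12}^2=2l_{12}/D$ at $s_*$. This gives the formula. A closed walk through $(1,2)$ splits into first-return loops, so an indecomposable $\bm$ is realized by one such loop. All weights are positive, whence the last claim.
\end{proof}

\subsubsection{Reconstruction of the Molecule}

Now let $n\ge3$, and let the bond lengths be independent over $\mathbb Q$. Then the diameter is unique, and $1$ and the $\delta_e$ of the other bonds are independent over $\mathbb Q$. A non-zero term $\ve^\gamma P(\lambda)$ is not of arbitrarily high order along any sequence $\ve\to0$. So the two molecules in (iii) have the same $D$ and the same polynomials $P_\gamma$. We reconstruct the molecule from these data.

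\step\emph{The exponents.} Let $\Gamma\subset[0,\infty)$ be the monoid generated by $1$ and all $\gamma$ with $P_\gamma\ne0$. By independence, an exponent $p+\langle\bm,\delta\rangle$ determines the integer $p$ and the vector $\bm$. So there is no cancellation between different $\bm$, and Lemma~\ref{lem:exc} gives
\[
\Gamma=\{p+\langle\bm,\delta\rangle:\ p\in\mathbb N_0,\ \bm\in\cS\}.
\]

\step\emph{The bond lengths.} For $i\in\{1,2\}$, distinct $k,l\ge3$ and $p\ge1$, the vectors
\begin{equation}\label{vec}
2[ik],\qquad2[ik]+2p[kl]
\end{equation}
belong to $\cS$. Hence the rational span $\mathsf V$ of $\Gamma$ has the basis formed by $1$ and the $\delta_e$. Letting $p\to\infty$, we see that the closed convex cone generated by $\Gamma$ in $\mathsf V\otimes_{\mathbb Q}\R$ is the whole positive orthant of this basis. So $\Gamma$ determines the extreme rays of this orthant, that is, the rays through $1$ and through the $\delta_e$.

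By (\ref{vec}), $2\delta_e$ lies in the group generated by $\Gamma$. But $\delta_e$ does not, since every $\bm\in\cS$ has even degree at each nucleus $k\ge3$. So $2\delta_e$ is the least positive element of that group on its ray. We thus know the set of numbers $\delta_e$. This gives $n$, the lengths $d_e=D(1-\delta_e/2)$, and $\cS$ as a set of vectors indexed by these lengths.

\step\emph{Incidence.} A bond $e$ other than the diameter ends at $q_1$ or $q_2$ exactly if $2[e]\in\cS$. Two different bonds $e,e'$ of this kind end at the same nucleus $k\ge3$ exactly if $[e]+[e']\in\cS$. This groups them into pairs, which we label by $k=3,\dots,n$. One of the remaining bonds $f$ ends at $k$ exactly if $2[e]+2[f]\in\cS$ for $e$ in the $k$-th pair. It is still open which bond of each pair ends at $q_1$.

\step\emph{The weights.} For $\gamma=\langle\bm,\delta\rangle$, Lemma~\ref{lem:exc} shows that
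\[
\ve^\gamma P_\gamma(\lambda)+\ve^{\gamma+1}P_{\gamma+1}(\lambda)=y^\bm\big(\tilde\xi_\bm+\cO(\ve)\big),
\]
because all monomials of $\mathfrak J$ are $\cO(\ve)$. Taking $\bm=\mathbf 0$, we find $s_*$ up to $\cO(\ve)$. This gives $\xi_0$, and $l_{12}$ up to $\cO(\ve/\lambda)$. For indecomposable $\bm$ we then know $w_\bm(s_*)$ up to a factor $1+\cO(\ve)$.

The vectors (\ref{vec}) are indecomposable, since each non-zero element of $\cS$ uses the bonds between $\{1,2\}$ and the other nuclei at least twice. Each of them is realized by exactly one first-return loop. With $\{i,i'\}=\{1,2\}$ and $s=s_*$ its weight is
\[
w_{2[ik]}=(u_{ik}\,g_{i'ik})^2,\qquad
w_{2[ik]+2p[kl]}=w_{2[ik]}\;u_{kl}^{2p}\,g_{ikl}^2.
\]
Using $p=1,2$, we obtain
\begin{equation}\label{known}
u_{ik}\,g_{i'ik},\qquad u_{kl},\qquad g_{ikl}
\end{equation}
up to factors $1+\cO(\ve)$.

\step\emph{The positions.} Choose one bond of the pair $k=3$, and let its other end be $q_1$. For $l\ge4$ the limit of $g_{13l}$ is $c_{13l}^{-4}$. It gives $\alpha_{13l}$, and the law of cosines gives $d_{1l}$. The other length in the $l$-th pair is $d_{2l}$. Now all distances are known with their labels, and they determine the positions up to an isometry.

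\step\emph{The charges and the integrals.} By (\ref{ent}), the leading coefficients of the first two quantities in (\ref{known}) now give the products $|Z_iZ_k|$ and $|Z_kZ_l|$. Take logarithms in (\ref{u}) and divide by $s_*$. This yields
\[
l_{ik}-2\ve Z_i\ln c_{i'ik}\qquad\text{and}\qquad l_{kl}
\]
up to $\cO(\ve/\lambda)$. Together with $l_{12}$ we thus have one such expression for each bond, and we know its coefficients of $\ve\lambda$ and of $\ve$.

By (\ref{l}) the coefficient of $\ve\lambda$ for the bond $[q_j,q_k]$ is $-(Z_j+Z_k)$. As $n\ge3$, these sums determine all charges with their signs. The coefficient of $\ve$ then gives $I_{jk}$. Subtracting the potentials of the other nuclei leaves $\int_{[q_j,q_k]}W$.\hfill$\Box$

\appendix
\section{Proof of Proposition \ref{prop:pass}}

Write $Z=Z_j$. Let $U$ be a smooth, compactly supported function which equals $U_j$ near the two half-bonds. The solutions we construct stay in the region where $U=U_j$.

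The Hopf map $Q:\mathbb C^2\to\R^3$ satisfies
\[
|Q(v)|=|v|^2,\qquad2|a^*b|^2=|Q(a)||Q(b)|+Q(a)\cdot Q(b).
\]
Put $G(v):=|v|^2U(Q(v))$. Consider solutions $v(\theta)$ of
\begin{equation}\label{KS}
v''=v-\ve\nabla G(v)
\end{equation}
which meet the constraints
\begin{equation}\label{con}
\tfrac12|v'|^2-\tfrac12|v|^2+\ve G(v)=\ve Z,\qquad\operatorname{Im}(v^*v')=0.
\end{equation}
The Kustaanheimo--Stiefel transformation $q=Q(v)$, $dt=2|v|^2d\theta$ maps them to regularized solutions of (\ref{eom}), and $\dot q\cdot dq=2\operatorname{Re}(v'^*dv)$. See \cite{KS} and \cite[Sect.~3]{Kn}.

\step\emph{A boundary value problem.} Let $L\ge1$, and let $a,b$ lie in a bounded set. We solve (\ref{KS}) with $v(0)=a$ and $v(L)=b$. Put $x=e^{-\theta}$, $y=e^{\theta-L}$ and $\rho=xy=e^{-L}$. The solution for $\ve=0$ is
\[
v_0=\frac{(x-\rho y)a+(y-\rho x)b}{1-\rho^2}.
\]
The Dirichlet Green operator $\mathcal G$ of $1-\partial_\theta^2$ has norm at most one on $L^\infty$ and on $L^1$. So $v=v_0+\ve\mathcal G\nabla G(v)$ has a unique bounded solution for small $\ve$, uniformly in $L$. It is $\cO(\ve)$-close to $v_0$ in $C^1$.

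After rescaling $[0,L]$ to $[0,1]$ we have $\partial_L\mathcal G=2L^{-1}\mathcal G(1-\mathcal G)$. Hence every derivative of $v$ with respect to $(a,b,L,\ve)$ is bounded. The action
\[
A:=\int_0^L\big(\tfrac12|v'|^2+\tfrac12|v|^2-\ve G(v)\big)\,d\theta
\]
satisfies $\partial_\ve A=-\int_0^LG(v)\,d\theta$. Therefore
\begin{equation}\label{A}
A=\sum_{k<N}\ve^kA_k(a,b,L)+\ve^N\hat A_N,
\end{equation}
where all derivatives of $\hat A_N$ are $\cO(L)$. Direct integration gives
\[
2A_0=|a|^2+|b|^2-4\rho\operatorname{Re}(a^*b)+\cO(\rho^2),
\]
and $A_0$ is smooth in $(a,b,\rho)$.

\step\emph{A division lemma.} On functions of $(x,y)$ the derivative $\partial_\theta$ acts as $\mathcal X:=y\partial_y-x\partial_x$. Let $f$ be smooth on $\{(x,y)\in[0,1]^2:xy\le\frac12\}$. We claim that
\begin{equation}\label{div}
f=\mathcal Xg+c(xy)
\end{equation}
with smooth $g$ and $c$, which depend smoothly on parameters. This is a version of a lemma of Colin de Verdi\`ere and Vey \cite{CV}, and we recall the argument.

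Repeated use of the decomposition $f=f(0,0)+x\phi(x)+y\phi'(y)+xyf_1(x,y)$ gives an expansion of $f$ in the terms $(xy)^k\big(c_k+x\phi_k(x)+y\phi'_k(y)\big)$. Such a term equals
\[
c_k(xy)^k+\mathcal X\Big[(xy)^k\Big(\int_0^y\phi'_k-\int_0^x\phi_k\Big)\Big].
\]
Borel summation solves (\ref{div}) up to a remainder $f_\infty$ which is flat on $\{xy=0\}$. For this remainder take $\int_x^1f_\infty(x',xy/x')\,dx'/x'$. All its derivatives are $\cO((xy)^M)$ for every $M$, so it is smooth. This proves (\ref{div}). Comparison of Taylor coefficients gives $c(0)=f(0,0)$ and $c'(0)=\partial_x\partial_yf(0,0)$.

Next write $f=f(0,y)+x\tilde f$. We have
\[
f(0,y)=(\mathcal X+1)\Big(\frac1y\int_0^yf(0,\cdot)\Big),\qquad(\mathcal X+1)(xg)=x\mathcal Xg.
\]
So (\ref{div}), applied to $\tilde f$, yields a decomposition $f=(\mathcal X+1)g+x\,c(xy)$. By symmetry there is also one of the form $f=(\mathcal X-1)g+y\,c(xy)$.

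\step\emph{The coefficients $A_k$.} Let $\mathcal F_p$ be the space of polynomials of degree at most $p$ in $(\theta,L)$ whose coefficients are smooth in $(x,y,a,b)$. For $\mu=0,1,-1$ the operator $\partial_\theta+\mu$ annihilates $c(xy)$, $x\,c(xy)$ and $y\,c(xy)$, respectively. By the three decompositions and induction on the power of $\theta$, the equation $(\partial_\theta+\mu)g=f$ has a solution $g_\mu\in\mathcal F_{p+1}$ for each $f\in\mathcal F_p$.

The function $\mathcal Gf$ is $\frac12(g_1-g_{-1})$ minus the homogeneous solution with the same boundary values. Thus $\mathcal G$ maps $\mathcal F_p$ to $\mathcal F_{p+1}$. By induction the coefficients of $\ve^k$ in $v$ and in $G(v)$ belong to $\mathcal F_k$. One more integration gives
\[
A_k=\sum_{p\le k}L^pA_{kp}(a,b,\rho)
\]
with smooth $A_{kp}$.

Since $G(0)=0$ and $\nabla G(0)=0$, the same induction bounds these coefficients of $v$ and $G(v)$ in $L^1\cap L^\infty$, uniformly in $L$. So $A_k$ stays bounded as $L\to\infty$. It follows that
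\begin{equation}\label{van}
A_{kp}(a,b,0)=0\qquad(p\ge1).
\end{equation}
For $A_1=-\int_0^LG(v_0)\,d\theta$ we apply (\ref{div}) to $G(v_0)$ and find
\begin{align*}
2A_{10}(a,b,0)&=-\int_{[0,Q(a)]}U-\int_{[0,Q(b)]}U,\\
A_{11}&=-2U(0)\operatorname{Re}(a^*b)\,\rho+\cO(\rho^2).
\end{align*}

\step\emph{The constraints.} As $\alpha_{ijk}<\pi$, there are smooth lifts $a$ of $q$ and $b$ of $q'$ with $a^*b>0$. Take the boundary values $a$ and $e^{i\varphi}b$. The derivatives $-\partial_LA$ and $\partial_\varphi A$ are, up to the sign of the second, the left hand sides in (\ref{con}). So (\ref{con}) says that $(L,\varphi)$ is critical for $A+\ve ZL$. At such a point $2(A+\ve ZL)=2\int|v'|^2d\theta=S$.

Put $\rho=\ve r$, with $r$ in a compact subset of $(0,\infty)$. Then $L=\lambda-\ln r$. Define $\Psi$ by
\[
2(A+\ve ZL)=|q|+|q'|+2Z\ve\lambda+\ve\Psi.
\]
By (\ref{A}) and (\ref{van}), $\Psi$ has an asymptotic expansion in the monomials $\ve^k\lambda^p$ with $p\le k$. The expansion may be differentiated by $\ve\partial_\ve$ and in $q,q',r,\varphi$. By Borel's lemma $\Psi$ differs from a log-smooth function by a smooth flat function of $\ve$. So it is itself log-smooth. Its first terms are
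\[
\Psi=-4r\,a^*b\,\cos\varphi\;\big(1+U(0)\ve\lambda\big)-2Z\ln r-\int_{[0,q]}U-\int_{[0,q']}U+\cO(\ve).
\]
At $\ve=\ve\lambda=0$ there is a critical point with
\[
\cos\varphi=-\operatorname{sign}Z,\qquad r=\frac{|Z|}{2a^*b}.
\]
Its Hessian $\operatorname{diag}(2Z/r^2,-2Z)$ is invertible, and the critical value is $\psi_0$. By the implicit function theorem the critical point continues log-smoothly. At it $-4r\,a^*b\cos\varphi=2Z$, so the critical value $\psi$ has the stated coefficient of $\ve\lambda$.

\step\emph{Conclusion.} We have $v=xa+ye^{i\varphi}b+\cO(\ve)$ in $C^1$, with $xy=\cO(\ve)$. This gives the convergence to the broken line. The end velocities follow from $\partial_aA=-v'(0)$ and $\partial_bA=v'(L)$. Finally, by criticality,
\[
\ve\partial_\ve S=2\ve\int_0^L\big(Z-G(v)\big)\,d\theta=-\ve\int V\,dt.
\]
Thus $(1-2\ve\partial_\ve)S=\int(|\dot q|^2+2\ve V)\,dt$, which by (\ref{eom}) is the duration.\hfill$\Box$

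\end{document}
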